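\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Parity violation in the breakup of relativistic polarized deuterons.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collisions of longitudinally polarized deuterons with unpolarized protons are considered in the Glauber approach. Existing estimates of the P-odd asymmetry include only the weak interaction of the nucleons with the target. Here the weak interaction between the proton and the neutron of the deuteron is added. For arbitrary nuclear forces, the two contributions have opposite symmetry under reversal of the longitudinal relative momentum $k_z$ of the $np$ pair, so they can be measured separately. In a solvable model with $S$-wave $np$ forces, the new asymmetry is found to all orders in multiple scattering and in the final-state interaction. It equals $2\ell k_z$ both in dissociation and in meson production with a spectator nucleon, whatever the collision energy and the target. The constant $\ell$ is expressed through the measured asymmetry in $np\to d\gamma$. This gives $-(1.4\pm0.6)\times10^{-7}$ at $k_z=100$~MeV, compared with $6\times10^{-8}$ predicted earlier for the integrated dissociation cross section.
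\end{abstract}

\maketitle

{\bf Introduction.}
The weak interaction of nucleons has been studied mostly at low energies (see the review \cite{review}). Polarized beams at the Nuclotron and NICA could extend these studies to the GeV range \cite{Koop,SPD,Gou}. Milstein, Nikolaev and Salnikov estimated the P-odd asymmetries in $pN$ \cite{MNSpp}, $pd$ \cite{MNSpd} and proton-nucleus \cite{MNSpA} scattering. For $pd$ collisions they found the largest effect, $6\times10^{-8}$, in the dissociation of a polarized deuteron, and a suppressed effect in meson production. Their asymmetry is proportional to the real part of the strong amplitude, which decreases with energy. It is also proportional to a radiatively induced weak $pp$ amplitude that is known only qualitatively.

In Ref.~\cite{MNSpd} the deuteron and the $np$ continuum are states of definite parity. However, the weak $np$ interaction admixes a $P$ wave to the deuteron \cite{Danilov,DDH,KK,SCP}. This admixture has been studied in electromagnetic processes \cite{KK,SCP,Liu,SS}, and its $^3P_1$ part is responsible for the photon asymmetry in $np\to d\gamma$ measured by the NPDGamma collaboration \cite{NPDG}. To our knowledge, its effect on the high-energy hadronic breakup of the deuteron has not been calculated.

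In this paper we include both first-order weak effects. We call the weak interaction with the target external, and that within the $np$ pair internal. We show that the internal term drops out of the integrated cross sections of Ref.~\cite{MNSpd} by a symmetry. In the momentum spectra of the nucleons it survives, and for $|k_z|\gtrsim50$~MeV it exceeds the asymmetries found there. It is present in meson production, does not need a real part of the strong amplitude, and is fixed by a measured quantity.

{\bf Nucleon-nucleon interactions.}
We work in the deuteron rest frame, with the $z$ axis along the laboratory momentum of the deuteron. Let $m$ be the nucleon mass, $\bm r=\bm r_p-\bm r_n=(\bm s,z)$, $\bm p=-i\bm\nabla_{r}$ and $\bm I=(\bm\sigma_p+\bm\sigma_n)/2$. The deuteron helicity is $\lambda=\pm1$. A nucleon $N=p,n$ passing the target at impact parameter $\bm b$ acquires the factor
\begin{equation}\label{SN}
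S_N(\bm b)=\Big[1-\frac{(1-i\epsilon)\,\sigma_{tot}}{4\pi B}\,e^{-b^2/2B}\Big]\,e^{i\chi^N_W(\bm b)}\,.
\end{equation}
This is the impact-parameter form of the amplitudes of Refs.~\cite{MNSpp,MNSpd}. The weak phase $\chi^N_W$ is real and diagonal in the helicities. The Gaussian profile will be used only for numerical estimates, with the parameters of Ref.~\cite{MNSpd}: $\epsilon=-0.5$, $\sigma_{tot}=50$~mb, $B=9$~GeV$^{-2}$. The probability $P_N=1-|S_N|^2$ of an inelastic collision does not contain $\chi_W^N$.

The relative motion of the pair is governed by $H=p^2/m+V_s+V_W$, where $V_s$ is the strong and $V_W$ the P-odd interaction. Some results below hold for any $V_s$ and $V_W$. For the others we use the following model of the spin-triplet channel. The potential $V_s$ is spin independent, acts only in the $S$ wave, and is otherwise arbitrary, while
\begin{equation}\label{model}
V_W=\ell\,(WV_s+V_sW)\,,\qquad W=\bm I\cdot\bm p\,.
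\end{equation}
The real constant $\ell$ has the dimension of length. In the zero-range limit, Eq.~\eqref{model} is the most general leading-order $^3S_1$--$^3P_1$ interaction \cite{Danilov,SS}. Its accuracy at higher momenta is checked below.

The operator $W$ commutes with $G_0=(E-p^2/m+i0)^{-1}$. It turns an $S$ wave into a $P$ wave, on which $V_s$ and the strong scattering matrix $T_s$ vanish. Hence $T_sG_0WT_s=0$, and to first order in $\ell$
\begin{equation}\label{T}
T=T_s+(1+T_sG_0)V_W(1+G_0T_s)=T_s+\ell\,(WT_s+T_sW)\,.
\end{equation}
If $\phi$ is an $S$-wave solution of the unperturbed problem, then $(p^2/m+V_s-E)\,\ell W\phi=-\ell WV_s\phi=-V_W\phi$. The deuteron and the zero-energy triplet scattering state are therefore
\begin{equation}\label{wf}
\psi=(1+\ell W)\,\psi_0\,,\qquad \Psi=(1+\ell W)\,\Psi_0\,.
\end{equation}

For explicit calculations we take the separable potential of Yamaguchi \cite{Yam}, for which
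\begin{align}\label{hul}
&\psi_0=C\,\frac{e^{-\kappa r}-e^{-\beta r}}{r}\,,\qquad \Psi_0=1-a_t\,\frac{1-e^{-\beta r}}{r}\,,\nonumber\\
&\kappa=45.7\,\mbox{MeV}\,,\qquad \beta=6\kappa\,,\qquad 4\pi C^2=2\kappa Z\,,\qquad Z=42/25\,.
\end{align}
The orthogonality of $\psi_0$ and $\Psi_0$ gives $a_t=49/(39\kappa)=5.4$~fm, which agrees with the measured triplet scattering length.

To fix $\ell$, consider the capture of thermal neutrons with polarization $\bm\zeta$ by protons. Let the photon have direction $\bm n$ and real polarization vector $\bm e$. The regular amplitude is the M1 transition from the singlet state $|0\rangle$. The P-odd amplitude that interferes with it is the E1 transition from the triplet state. By Siegert's theorem the E1 operator is proportional to $\bm r/2$. Between $S$ states, $p_jr_i+r_ip_j$ reduces to $-i\delta_{ij}(1+\frac23r\partial_r)$, and the first term does not contribute because of orthogonality. Equation~\eqref{wf} then gives
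\begin{align}\label{E1}
&\langle\psi|\bm r|\Psi\rangle=-i\ell\,\bm I\,\frac{4\pi C}{\kappa^2}\,{\cal E}\,,\nonumber\\
&{\cal E}=\frac23\,\kappa^2a_t\int_0^\infty\! dr\,(e^{-\kappa r}-e^{-\beta r})\big[1-(1+\beta r)e^{-\beta r}\big]=\frac{815}{1404}=0.580\,.
\end{align}
For $\beta\to\infty$ this becomes the known factor $1-\kappa a_t/3$ \cite{SS}, which equals $0.581$ for the same $a_t$. Up to a common factor, the capture amplitude is
\begin{equation}\label{cap}
-i\ell{\cal E}\;\bm I\cdot\bm e+\frac{\mu_v{\cal M}}{2m}\,(\bm\sigma_p-\bm\sigma_n)\cdot[\bm n\times\bm e]\,,\qquad \mu_v=\mu_p-\mu_n=4.706\,.
\end{equation}
Here ${\cal M}>0$ is the M1 radial integral in units of $4\pi C/\kappa^2$. We take it from the capture cross section,
$$\sigma_{cap}=\frac{2\pi\alpha\,\mu_v^2\kappa^3Z{\cal M}^2}{m^5v_n}\,.$$
The measured value, $334$~mb at $v_n=2200$~m/s \cite{Cox}, gives ${\cal M}=5.31$, with exchange currents included.

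In the Cartesian basis of triplet states, $(\bm\sigma_p-\bm\sigma_n)_i|0\rangle=2|i\rangle$ and $\langle j|I_i|k\rangle=-i\epsilon_{ijk}$. The initial density matrix $(1+\bm\zeta\cdot\bm\sigma_n)/4$ has the singlet element $1/4$ and the triplet-singlet block $-\zeta_i|i\rangle\langle0|/4$. With $h=\mu_v{\cal M}/2m$, the square of \eqref{cap} averages to $h^2+h\ell{\cal E}\,\bm\zeta\cdot\bm n$. The photon distribution is thus proportional to $1+A_\gamma\,\bm\zeta\cdot\bm n$ with $A_\gamma=\ell{\cal E}/h$. Using $A_\gamma=(-3.0\pm1.4)\times10^{-8}$ \cite{NPDG}, we obtain
\begin{equation}\label{ell}
\ell=\frac{\mu_v{\cal M}}{2m{\cal E}}\,A_\gamma=\frac{A_\gamma}{43.6\,\mbox{MeV}}=(-6.9\pm3.2)\times10^{-10}\,\mbox{MeV}^{-1}\,.
\end{equation}

Let us compare the model \eqref{model} with P-odd pion exchange, which dominates the $^3S_1$--$^3P_1$ mixing. Acting on the deuteron, this interaction is \cite{DDH,KK}
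$$V_\pi=-i\,\frac{\sqrt2\,g\,h_\pi^1}{4\pi m}\,\bm I\cdot\Big(\bm\nabla\frac{e^{-m_\pi r}}{r}\Big)\,,$$
where $g=13.2$ and $h^1_\pi$ are the strong and weak $\pi NN$ constants. As in Ref.~\cite{KK}, we treat the $P$ wave as free, but we keep the finite range in $\psi_0$. The correction to the wave function is $-m\,(V_\pi\psi_0)(\bm k)/(k^2+\kappa^2)$. The Fourier transform of $f(r)\,\bm r/r$ is $-4\pi i\,(\bm k/k)\int dr\,r^2j_1(kr)f(r)$. Therefore $\psi(\bm k)=[1+\ell_\pi(k)\,\bm I\cdot\bm k]\,\psi_0(k)$, where
\begin{align}\label{pion}
&\ell_\pi(k)=-\frac{\sqrt2\,g\,h^1_\pi}{4\pi}\,L(k)\,,\qquad
L(k)=\frac{k^2+\beta^2}{\beta^2-\kappa^2}\;\frac{J(k,m_\pi+\kappa)-J(k,m_\pi+\beta)}{k}\,,\nonumber\\
&J(k,M)=\int_0^\infty\frac{dr}{r}\,j_1(kr)\,(1+m_\pi r)\,e^{-Mr}\nonumber\\
&\hphantom{J(k,M)}=\frac12\Big[\Big(1+\frac{M^2}{k^2}\Big)\arctan\frac kM-\frac Mk\Big]+\frac{m_\pi}{k}\Big[1-\frac Mk\arctan\frac kM\Big]\,.
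\end{align}
At $k=0$, $100$, $200$, $300$ and $400$~MeV, the values of $L$ are $2.14$, $2.10$, $2.09$, $2.14$ and $2.21$ in units of $10^{-3}\,\mbox{MeV}^{-1}$. Thus a constant $\ell$ reproduces the pion-exchange wave function to about 3\% over this whole range. Inserting $\ell_\pi(0)$ in Eq.~\eqref{ell} gives $A_\gamma=-0.14\,h^1_\pi$, while realistic potentials give $-0.114\,h^1_\pi$ \cite{NPDG}. We take this 20\% difference as an indication of the model error in $\ell$.

{\bf Weak interaction effects in deuteron breakup.}
In the Glauber approach \cite{FG}, the amplitude and the cross section of dissociation with momentum transfer $\bm q_\perp$ and final relative momentum $\bm k$ are
\begin{align}\label{amp}
&M_{\nu\lambda}=\int d^2b\,e^{i\bm q_\perp\cdot\bm b}\,\langle\bm k,\nu|(1+TG_0)\,\Gamma\,|\psi_\lambda\rangle\,,\qquad
d\sigma_\lambda=\sum_\nu|M_{\nu\lambda}|^2\,\frac{d^2q_\perp\,d^3k}{(2\pi)^5}\,,\nonumber\\
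&\Gamma=1-S_p(\bm b+\bm s/2)\,S_n(\bm b-\bm s/2)\,.
\end{align}
Here $\nu$ labels the spin states of the pair, $T$ and $G_0$ are taken at $E=k^2/m$, and an average over the target helicity is implied.

The second channel of interest is stripping, in which one nucleon produces mesons and the other survives as a spectator. For a spectator proton with momentum $\bm k$, the cross section is \cite{strip}
\begin{equation}\label{str}
d\sigma_\lambda=\int d^2b\,P_n(\bm b)\,\Big\|\int d^3r\,e^{-i\bm k\cdot\bm r}\,S_p(\bm b+\bm s)\,\psi_\lambda(\bm r)\Big\|^2\frac{d^3k}{(2\pi)^3}\,,
\end{equation}
where the norm is taken in spin space. The formula for a spectator neutron is analogous, its momentum being $-\bm k$. For a relativistic beam, the proton carries the fraction $(1+k_z/m)/2$ of the deuteron momentum, up to terms of order $k^2/m^2$.

We first establish a selection rule valid for arbitrary $V_s$ and $V_W$, with tensor forces included. Let $R=\Pi\,e^{i\pi J_z}$, where $\Pi$ is the parity and $\bm J$ the total angular momentum of the pair. This is the reflection $z\to-z$, and it leaves $\bm s$, $\sigma_{pz}$ and $\sigma_{nz}$ unchanged. Hence $R$ commutes with $S_p$ and $S_n$, including their weak phases. It also commutes with $V_s$, but it reverses the sign of $V_W$. Up to phases, it preserves the helicities of all states and replaces $k_z$ by $-k_z$. Inserting $R^{-1}R$ in Eqs.~\eqref{amp} and \eqref{str}, we find
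\begin{equation}\label{refl}
d\sigma_\lambda(k_z;\,V_W,\,\chi_W)=d\sigma_\lambda(-k_z;\,-V_W,\,\chi_W)
\end{equation}
at fixed transverse momenta.

A second reflection, in a plane containing the beam, reverses $\lambda$ and both weak interactions. From now on we average over the two final states related by this reflection. The average is automatic if only one particle is detected. To first order in the weak interaction it follows that
\begin{equation}\label{sep}
d\sigma_\lambda=d\sigma_s+\lambda\,(d\sigma_{ext}+d\sigma_{int})\,,
\end{equation}
where $d\sigma_{ext}$ is linear in $\chi_W$ and $d\sigma_{int}$ is linear in $V_W$. By Eq.~\eqref{refl}, {\it $d\sigma_s$ and $d\sigma_{ext}$ are even in $k_z$, and $d\sigma_{int}$ is odd}.

The same argument shows that the elastic and total cross sections are even in $V_W$. Therefore $V_W$ does not affect, in first order, any of the integrated cross sections of Ref.~\cite{MNSpd}, which contain only $d\sigma_{ext}$. The $k_z$-odd part of the helicity dependence is a separate observable, free of the poorly known weak $pp$ amplitude. We denote the corresponding asymmetry by ${\cal A}_{int}=d\sigma_{int}/d\sigma_s$.

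We now calculate ${\cal A}_{int}$ in the model \eqref{model}. In first order we may set $\chi_W=0$, so that $\Gamma$ is spin independent. The P-odd transitions $^3S_1$--$^1P_1$ and $^1S_0$--$^3P_0$, which the model omits, then lead only to singlet final states. These do not interfere with the strong amplitude, so the omission has no effect.

The strong amplitude is diagonal in spin, and only the element $\nu=\lambda$ of the weak amplitude interferes with it. In this element $W$ is replaced by $\lambda p_z$. The operator $p_z$ commutes with $G_0$, and it commutes with $\Gamma$ because $\Gamma$ does not depend on $z$. From Eqs.~\eqref{T} and \eqref{wf}, the first-order change of the matrix element in Eq.~\eqref{amp} is
\begin{align}\label{dM}
&\ell\lambda\,\Big[\langle\bm k|(1+T_sG_0)\,\Gamma p_z|\psi_0\rangle+\langle\bm k|(p_zT_s+T_sp_z)\,G_0\Gamma|\psi_0\rangle\Big]\nonumber\\
&=\ell\lambda\,\Big[k_z\,\langle\bm k|(1+T_sG_0)\,\Gamma|\psi_0\rangle+2\,\langle\bm k|T_sG_0\,p_z\Gamma|\psi_0\rangle\Big]\,.
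\end{align}
The function $p_z\Gamma\psi_0$ is odd in $z$ and has no $S$-wave component, so the last term vanishes. The full amplitude, with all rescatterings, is thus multiplied by $1+\ell\lambda k_z$. In Eq.~\eqref{str} the same factor appears directly, because $p_z$ commutes with $S_p$. In both channels we obtain
\begin{equation}\label{main}
{\cal A}_{int}=2\ell\,k_z=A_\gamma\,\frac{k_z}{21.8\,\mbox{MeV}}\,.
\end{equation}
This is the main result. Within the model it holds at every $\bm q_\perp$ and $\bm k_\perp$. The derivation used no property of the strong profile except that it is independent of $z$ and of the spins. Equation~\eqref{main} therefore does not depend on $\epsilon$, $\sigma_{tot}$, $B$ or the collision energy, and it applies to nuclear targets as well.

For stripping one can go beyond the model. Integrating Eq.~\eqref{str} over $\bm k_\perp$ by Parseval's theorem gives, for any wave function,
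\begin{align}\label{spec}
&\frac{d\sigma_\lambda}{dk_z}=\int\frac{d^2s}{2\pi}\,D(\bm s)\,\Big\|\int dz\,e^{-ik_zz}\,\psi_\lambda(\bm s,z)\Big\|^2\,,\nonumber\\
&D(\bm s)=\int d^2b\,P_n(\bm b)\,\big[1-P_p(\bm b+\bm s)\big]\,.
\end{align}
The phase $\chi_W$ has dropped out. The entire helicity dependence of this spectrum comes from the parity admixture in the deuteron.

The role of the $D$ wave is seen most simply in the impulse approximation, where $S_p=1$ and Eq.~\eqref{str} is proportional to $\|\psi_\lambda(\bm k)\|^2$. The general triplet part of the wave function is
$$\psi_\lambda(\bm k)=\Big[u(k)-\frac{w(k)}{\sqrt8}\,S_{12}+v(k)\,\bm I\cdot\hat{\bm k}\Big]\chi_\lambda\,,\qquad S_{12}=6\,(\bm I\cdot\hat{\bm k})^2-4\,,$$
where $\chi_\lambda$ is the spin function and $u$, $w$, $v$ are real. For $\bm I\cdot\hat{\bm k}=\pm1$ the bracket equals $f_1\pm v$, with $f_1=u-w/\sqrt2$. For $\bm I\cdot\hat{\bm k}=0$ it equals $f_0=u+\sqrt2\,w$. The weights of these projections in $\chi_\lambda$ are $(1\pm\lambda\cos\theta)^2/4$ and $(\sin^2\theta)/2$, where $\cos\theta=k_z/k$. Hence
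\begin{equation}\label{Dwave}
{\cal A}_{int}=\frac{4\,v\,f_1\cos\theta}{f_1^2\,(1+\cos^2\theta)+f_0^2\sin^2\theta}\,.
\end{equation}
For $w=0$ and $v=\ell ku$ this reduces to Eq.~\eqref{main}. At $\theta=0$ it equals $2v/(u-w/\sqrt2)$, so the $D$ wave enhances the asymmetry of spectators emitted along the beam. The denominator vanishes near $k\approx0.3$~GeV. There the asymmetry is limited by rescattering, and we make no numerical prediction.

{\bf Numerical estimates.}
Equations~\eqref{ell} and \eqref{main} give
\begin{equation}\label{num}
{\cal A}_{int}=-(1.4\pm0.6)\times10^{-7}\;\frac{k_z}{100\,\mbox{MeV}}\,,
\end{equation}
where the error is that of $A_\gamma$. A deuteron of positive helicity thus tends to yield a slower proton and a faster neutron. The calculated value $h^1_\pi=2.1\times10^{-7}$ would reduce \eqref{num} by 20\%, and the $^{18}$F bound $|h^1_\pi|<1.3\times10^{-7}$ would at least halve it (both values are discussed in Ref.~\cite{review}).

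Table~\ref{tab} lists the asymmetry at several momenta. To estimate the $D$-wave effect we set $v=\ell ku$ and use the low-momentum form $w/u=\eta k^2/\kappa^2$, with the asymptotic ratio $\eta=0.0256$ \cite{eta}. As $\theta$ goes from $\pi/2$ to $0$, the ratio of \eqref{Dwave} to \eqref{main} changes from $0.83$ to $1.1$ at $k=100$~MeV, and from $0.4$ to $1.5$ at $k=200$~MeV. The last row of the table follows from the longitudinal momentum distribution of $\psi_0$,
$$n(k_z)=\frac{\kappa Z}{\pi}\Big[\frac1{k_z^2+\kappa^2}+\frac1{k_z^2+\beta^2}-\frac{2}{\beta^2-\kappa^2}\ln\frac{k_z^2+\beta^2}{k_z^2+\kappa^2}\Big]\,.$$

\begin{table}[h]
\caption{The internal asymmetry for the central value of $A_\gamma$. The external asymmetry of the integrated dissociation cross section is $0.6\times10^{-7}$ \cite{MNSpd}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$k_z$ (MeV) & 50 & 100 & 150 & 200\\ \hline
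$10^7{\cal A}_{int}$, Eq.~\eqref{main} & $-0.7$ & $-1.4$ & $-2.1$ & $-2.8$\\
$10^7{\cal A}_{int}$, Eq.~\eqref{Dwave} at $\theta=0$ & $-0.7$ & $-1.5$ & $-2.6$ & $-4.2$\\
Fraction of nucleons with larger $|k_z|$ & 0.30 & 0.094 & 0.035 & 0.015\\
\end{tabular}
\end{ruledtabular}
\end{table}

Since the largest asymmetries belong to a small fraction of the events, we also compare the statistical sensitivities. If the events are weighted by their asymmetry, the squared significance equals the integrated luminosity times ${\cal F}=\int{\cal A}^2\,d\sigma_s$. The best integrated observable of Ref.~\cite{MNSpd} is the dissociation cross section, for which
$${\cal F}_{ext}=\frac{(1.4\,\mbox{nb})^2}{22.4\,\mbox{mb}}=0.88\times10^{-13}\,\mbox{mb}\,.$$
For the two stripping channels together, Eqs.~\eqref{main} and \eqref{spec} give
$${\cal F}_{int}=8\ell^2\int d^3r\,D(\bm s)\,|\partial_z\psi_0|^2\,,\qquad \int d^3r\,|\partial_z\psi_0|^2=\frac{\kappa\beta}{3}=2\kappa^2\,.$$
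The profile \eqref{SN} corresponds to $P_N=2.27\,y-1.61\,y^2\ge0$ with $y=e^{-b^2/2B}$. Then $\int d^2b\,P_N=32.3$~mb and $\int d^2b\,P_N^2=17.4$~mb. By the Cauchy--Schwarz inequality, $14.9\,\mbox{mb}\le D(\bm s)\le32.3\,\mbox{mb}$. For the central value of $\ell$, with screening fully included, we find
\begin{equation}\label{fom}
2.4\times10^{-13}\,\mbox{mb}\le{\cal F}_{int}\le5.1\times10^{-13}\,\mbox{mb}\,,\qquad 2.7\le\frac{{\cal F}_{int}}{{\cal F}_{ext}}\le5.8\,.
\end{equation}
The dissociation channel adds a further positive term to ${\cal F}_{int}$. With a fully polarized beam, a three-standard-deviation signal in stripping would require $(2\mbox{--}4)\times10^{40}\,\mbox{cm}^{-2}$.

Both figures of merit refer to an $S$-wave deuteron. About 45\% of $\langle k^2\rangle$ comes from $k>200$~MeV, where this description is crude, so a realistic wave function may remove a good part of the gain in \eqref{fom}. The external signal could also be improved by weighting in $q_\perp$. On the other hand, the comparison is made at $\epsilon=-0.5$, which refers to $s=13$~GeV$^2$ \cite{MNSpp}. At higher energies $|\epsilon|$ decreases, and $\epsilon$ passes through zero near $\sqrt s\approx20$~GeV \cite{PDG}. In the approximations of Ref.~\cite{MNSpd}, ${\cal F}_{ext}\propto\epsilon^2/(1+\epsilon^2)$. With the other parameters fixed, it is twenty times smaller at $\epsilon=-0.1$, whereas Eq.~\eqref{main} is unchanged.

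These results bear on the design of experiments in two ways. First, the internal effect can be measured in the inclusive spectrum of forward protons, by comparing the helicity dependence above and below half the beam momentum. No recoil detector and no veto on mesons are needed. Second, a measurement of the external effect needs an acceptance symmetric in $k_z$. Detection of the recoil proton alone, as proposed in Ref.~\cite{MNSpd}, meets this condition. If a forward nucleon is required and the accepted events have a mean value $\bar k_z$, the asymmetry is shifted by $2\ell\bar k_z$. For $\bar k_z=45$~MeV, which is a 5\% offset of the proton momentum, the shift is as large as the external asymmetry itself.

All our results assume eikonal, helicity-conserving scattering and a nonrelativistic two-nucleon deuteron. Corrections of relative order $k/m$ and $q_\perp/m$, scattering on exchanged mesons, and the interaction of the spectator with the produced hadrons are not included.

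{\bf Conclusions.}
We have added the weak $np$ interaction to the Glauber description of collisions of polarized deuterons. For any nuclear forces, its contribution is odd in the longitudinal relative momentum of the nucleons, while that of the weak interaction with the target is even, see \eqref{refl}. For $S$-wave forces the new asymmetry obeys the law \eqref{main}, in dissociation as well as in meson production with a spectator. It is fixed by the asymmetry in $np\to d\gamma$ and amounts to $(1\mbox{--}4)\times10^{-7}$ at $|k_z|=100$--$200$~MeV. This is about two to seven times the largest integrated asymmetry predicted earlier for $pd$ scattering, and it does not decrease with energy. A measurement of the spectator spectrum would therefore give an independent determination of the weak $\pi NN$ coupling.

\end{document}
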